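# A short proof of the critical-mass theorem for the mixed dispersion NLS, and radial symmetry of its minimizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the theorem of Bonheure, Casteras, Moreira dos Santos and Nascimento on prescribed-mass minimizers for the mixed dispersion fourth-order NLS. The existence theory takes about one page, and a single argument covers the critical mass and all larger masses. The theorem also asserts that a radial minimizer exists when $2\sigma\in\mathbb N$, but the known proofs of this need $\sigma\in\mathbb N$. In an independent second part we close this gap by showing that every minimizer is radial for every real $\sigma\ge 1/2$.

## 1. Introduction

Let $N\ge1$, $\gamma>0$, $\beta\ge0$ and $\sigma>0$. Put $p=2\sigma+2$ and $s=\sigma N$. For real-valued $u\in H^2(\mathbb R^N)$ let

$$K(u)=\gamma\|\Delta u\|_2^2+\beta\|\nabla u\|_2^2,\qquad P(u)=\frac{\|u\|_p^p}{\sigma+1},\qquad E=\tfrac12(K-P).$$

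For $\mu>0$ let $M_\mu=\{u\in H^2:\|u\|_2^2=\mu\}$ and $I(\mu)=\inf_{M_\mu}E$.

**Theorem 1.**

(a) If $\sigma>4/N$, then $I(\mu)=-\infty$ for all $\mu>0$.

(b) If $\sigma<4/N$, there is $\mu_c=\mu_c(\gamma,\beta,\sigma)\in[0,\infty)$ such that $I(\mu)$ is achieved for $\mu>\mu_c$ and is not achieved for $\mu<\mu_c$. If $\sigma<2/N$ or $\beta=0$, then $\mu_c=0$. Otherwise

$$\mu_c(\gamma,\beta,\sigma)=\gamma^{\frac{s-2}{2\sigma}}\,\beta^{\frac{4-s}{2\sigma}}\,\mu_c(1,1,\sigma)>0. \tag{1}$$

(c) If $\mu_c>0$, then $I(\mu_c)$ is achieved if and only if $\sigma>2/N$.

(d) If $2\sigma\in\mathbb N$ and $I(\mu)$ is achieved, there is a radial minimizer.

This is [1, Theorem 1.1], with one necessary correction. By (1), $\mu_c\to0$ as $\beta\to0$, and $\mu_c\to0$ as $\gamma\to0$ when $\sigma>2/N$. In [1] the second limit is also stated for $\sigma=2/N$. There it is false for $\beta>0$, since $\mu_c$ is positive and independent of $\gamma$. Part (c) also decides the case $\sigma=2/N$, $\mu=\mu_c$, which [1] left open.

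### Previous proofs

The proof in [1] has two stages.

1. For $\mu>\mu_c$, it invokes concentration-compactness with strict subadditivity.
2. For $\mu=\mu_c$, it takes a limit of minimizers of larger mass. This uses a three-norm Gagliardo–Nirenberg inequality, Lagrange multipliers, the Pohozaev identity and an argument from [5].

The shortest route I know of is due to Fernández, Jeanjean, Mandel and Mariş [6], who treat $\beta<0$. They remark that the quotient $P/K$ gives a shorter proof for $\beta>0$ and identifies $\mu_c$. I use their observation. For attainment at $\mu_c$ they refer back to [1]. The compactness proof in [3], also for $\beta<0$, uses subadditivity. The recent treatment [11] of an analogous problem again uses the two stages above.

For (d), the proof in [1] uses Fourier rearrangement [2]. This requires $p$ to be even, that is, $\sigma\in\mathbb N$, and [3] quotes the theorem with that hypothesis. The symmetry theorem of Lenzmann and Sok [7] has the same restriction. For other exponents, symmetry of ground states is known when the frequency $\alpha$ satisfies $\beta\ge2\sqrt{\gamma\alpha}$, where a maximum principle is available [1, Theorem 1.2]. I know of no earlier proof of (d) for odd $2\sigma$.

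### What is new

**A one-stage proof (Sections 2 and 3).** We add a multiple of the mass to the energy. The resulting functional is nonnegative on the whole ball $\|u\|_2^2\le\mu$, and its only zeros there are $0$ and the minimizers. Every nonzero weak limit of a minimizing sequence is then a minimizer, whether or not $I(\mu)<0$. This removes subadditivity, the dichotomy analysis, the Euler–Lagrange equation, the Pohozaev identity and the limit $\mu\downarrow\mu_c$. These two sections prove every part of the theorem that [1] proves.

**The missing cases of (d) (Sections 4–6).** These follow from a stronger result, which proves the symmetry conjecture of [1] for $\sigma\ge1/2$.

**Theorem 2.** If $\sigma\ge1/2$ is any real number, every minimizer for $I(\mu)$ is radially symmetric about some point.

### Standard tools

Besides the Sobolev and Rellich embeddings, Sections 2 and 3 use three textbook facts (see [8]).

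* **Gagliardo–Nirenberg.** For $k\ge s/p$,
$$\|u\|_p^p\le C\|u\|_2^{p-s/k}\,\big\||\xi|^k\hat u\big\|_2^{s/k}.$$
This is the embedding $\dot H^{s/p}\subset L^p$ followed by Hölder's inequality.
* **Brezis–Lieb.** If $u_n$ is bounded in $L^p$ and $u_n\to u$ a.e., then $\|u_n\|_p^p=\|u\|_p^p+\|u_n-u\|_p^p+o(1)$.
* **Riesz.** For $g,h\ge0$ vanishing at infinity, $\int h\,(g*g)\le\int h^*(g^**g^*)$, where $g^*$ is the symmetric decreasing rearrangement.

## 2. Proof of Theorem 1(a)–(c)

### Step 1. The threshold

The dilation $u_\lambda=\lambda^{N/2}u(\lambda\,\cdot)$ preserves $M_\mu$, and

$$K(u_\lambda)=\gamma\lambda^4\|\Delta u\|_2^2+\beta\lambda^2\|\nabla u\|_2^2,\qquad P(u_\lambda)=\lambda^sP(u). \tag{2}$$

Letting $\lambda\to0$ gives $I(\mu)\le0$. Letting $\lambda\to\infty$ gives (a).

From now on $s<4$. By Gagliardo–Nirenberg,

$$P\le C\,K^{s/(2k)}\quad\text{on }M_\mu \tag{3}$$

for $k=2$. If $\beta>0$, then (3) holds for all $k\in[k_0,2]$, where $k_0=\max(1,s/p)$, because $|\xi|^{2k}\le|\xi|^2+|\xi|^4$. The case $k=2$ shows that $I(\mu)$ is finite and that minimizing sequences are bounded in $H^2$.

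Define

$$S=\sup_{M_1}\frac PK\in(0,\infty],\qquad \mu_c=S^{-1/\sigma}.$$

By homogeneity, $\sup_{M_\mu}P/K=\mu^\sigma S$. If $\mu<\mu_c$, then $E>0\ge I(\mu)$ on $M_\mu$, so there is no minimizer. If $\mu=\mu_c$, then $I(\mu)=0$. If $\mu>\mu_c$, then $I(\mu)<0$.

If $s<2$ or $\beta=0$, letting $\lambda\to0$ in (2) gives $S=\infty$. Otherwise (3) with $k=s/2$ gives $S<\infty$. In that case, taking $\lambda^2=\beta/\gamma$ in (2) gives
$$S(\gamma,\beta)=\gamma^{1-s/2}\beta^{s/2-2}S(1,1),$$
which is (1).

If $s=2$, there is no minimizer of mass $\mu_c$. Indeed, $E(u)=0$ would imply $2E(u_\lambda)=\gamma\lambda^2(\lambda^2-1)\|\Delta u\|_2^2<0$ for $\lambda<1$.

### Step 2. A minimizing sequence with a nonzero limit

Suppose that $\mu>\mu_c$, or that $\mu=\mu_c>0$ and $s>2$. Then there is a bounded minimizing sequence with $P(u_n)\ge c>0$:

* If $\mu>\mu_c$, any minimizing sequence works for large $n$, since $P\ge-2E$ and $I(\mu)<0$.
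* If $\mu=\mu_c$, choose $u_n\in M_\mu$ with $P(u_n)/K(u_n)\to1$. The exponent in (3) is less than $1$ for $k=2$ and greater than $1$ for $k=k_0$. So $K(u_n)$ stays away from $\infty$ and from $0$. Hence $E(u_n)\to0=I(\mu)$ and $P(u_n)\ge c$.

Following Lions [9], tile $\mathbb R^N$ by unit cubes $C_j$. The Sobolev inequality on each cube gives

$$\|u_n\|_p^p\le\sup_j\|u_n\|_{L^p(C_j)}^{p-2}\sum_j\|u_n\|_{L^p(C_j)}^2\le C\sup_j\|u_n\|_{L^p(C_j)}^{p-2}\,\|u_n\|_{H^2}^2 .$$

After translations, $\|u_n\|_{L^p(C_0)}\ge c'>0$. By Rellich's theorem, a subsequence converges weakly in $H^2$ and a.e. to some $u\ne0$.

### Step 3. Every nonzero limit is a minimizer

Put

$$D(v)=E(v)-\frac{I(\mu)}{\mu}\|v\|_2^2 .$$

On $M_\mu$ we have $D\ge0$, with equality exactly at the minimizers. For $v\in M_\mu$ and $0<t<1$,

$$D(tv)=t^2D(v)+\tfrac12(t^2-t^p)P(v)>0 .$$

So $D\ge0$ on the ball $\|v\|_2^2\le\mu$, and its only zeros there are $0$ and the minimizers.

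The limit $u$ lies in this ball. So does $u_n-u$ for large $n$, because $\|u_n-u\|_2^2\to\mu-\|u\|_2^2<\mu$. By weak convergence and Brezis–Lieb,

$$0\le D(u)\le D(u)+D(u_n-u)=D(u_n)+o(1)\longrightarrow0 .$$

Thus $D(u)=0$, and $u$ is a minimizer. ∎

## 3. Proof of Theorem 1(d) for integer $\sigma<4/N$

This is the Fourier rearrangement of [2]. Let $u$ be a minimizer and $g=|\hat u|$. Since $\sigma$ is an integer and $\sigma N<4$, either $N=1$ or $\sigma=1$. By Plancherel,

$$\|u\|_p^p=c\,\|\hat u*\dots*\hat u\|_2^2\le c\,\|g*\dots*g\|_2^2\qquad(\sigma+1\text{ factors}).$$

If $N=1$, define $\hat v=g$. Then $v$ is real and even, has the same mass and the same $K$ as $u$, and $P(v)\ge P(u)$.

If $\sigma=1$, define $\hat v=g^*$. Then $v$ is real and radial, with the same mass as $u$. We have $K(v)\le K(u)$ because $\gamma|\xi|^4+\beta|\xi|^2$ increases with $|\xi|$. Riesz's inequality and duality give $\|g*g\|_2\le\|g^**g^*\|_2$, so $P(v)\ge P(u)$.

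In both cases $v$ is a radial minimizer. ∎

The rest of the paper proves Theorem 2, and with it all remaining cases of (d).

## 4. The second variation

Let $p\ge3$ and let $u$ be a minimizer, so that $s\le4$ by (a). Put $f(t)=|t|^{p-2}t$. Then

$$\gamma\Delta^2u-\beta\Delta u+\alpha u=f(u),\qquad\text{where }\ \alpha\mu=\sigma P(u)-2I(\mu)>0. \tag{4}$$

For complex-valued $\varphi\in H^2$ put

$$Q(\varphi)=K(\varphi)+\alpha\|\varphi\|_2^2,\qquad B(\varphi)=Q(\varphi)-\int f'(u)|\varphi|^2 .$$

Then $Q^{1/2}$ is an equivalent norm on $H^2$, and $B(\varphi)=B(\operatorname{Re}\varphi)+B(\operatorname{Im}\varphi)$. The second-order condition for a constrained minimum is

$$B(\varphi)\ge0\quad\text{whenever}\quad\int u\varphi=0. \tag{5}$$

We use only (4) and (5).

## 5. Proof of Theorem 2 for $N\ge2$

Fix $y\in\mathbb C$ and write $z=x_1+ix_2-y=re^{i\theta}$. Let $R_h$ be the operator induced by the rotation $\theta\mapsto\theta+h$. Say that $v$ has *mode* $m$ if $R_hv=e^{imh}v$ for all $h$. Expand $u=\sum_{m\in\mathbb Z}u_m$ into modes. Different modes are orthogonal both in $L^2$ and for $Q$.

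We will test (5) with

$$\Phi=e^{-2i\theta}w,\qquad w=\sum_{m\ge1}m\,u_m .$$

The idea of combining convexity of $f'$ with Morse index information comes from Pacella and Weth [10]. Choosing the centre by a degree argument is the classical device of Szegő, Weinberger and Hersch.

**Lemma 3.** We have $\partial_\theta u\in H^2$, $w\in H^2$ and $B(w)\le0$.

*Proof.* Since $p\ge3$, the function $f'$ is convex. Therefore

$$(f(a)-f(b))(a-b)\le\tfrac12\big(f'(a)+f'(b)\big)(a-b)^2 .$$

Let $d_h=u-R_hu$. Both $u$ and $R_hu$ solve (4), and $R_{-h}d_h=-d_{-h}$. Hence

$$Q(d_{-h})=Q(d_h)=\int\big(f(u)-f(R_hu)\big)d_h\le\tfrac12\int f'(u)\,(d_h^2+d_{-h}^2),$$

that is,

$$B(d_h)+B(d_{-h})\le0. \tag{6}$$

Split $f'(u)$ into a bounded part supported in a ball $\Omega$ and a part that is small in $L^{p/(p-2)}$. This gives $B(\varphi)\ge\frac12Q(\varphi)-C\|\varphi\|_{L^2(\Omega)}^2$. Since $u\in H^1$, we have $\|d_h\|_{L^2(\Omega)}\le C|h|$, so (6) gives $Q(d_h)\le Ch^2$.

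By Fatou's lemma, $\sum m^2Q(u_m)<\infty$. So $\partial_\theta u,w\in H^2$, and $d_h/h\to-\partial_\theta u$ in $H^2$. By (6), $B(\partial_\theta u)\le0$.

Next let
$$n_h=d_h+d_{-h}=\sum_m2(1-\cos mh)\,u_m.$$
Since $\int u(d_h-d_{-h})=0$, (5), (6) and the parallelogram law give $B(n_h)\le0$. Also $\int un_h=\|d_h\|_2^2$, which is positive unless $n_h=0$.

If $n_h,n_k\neq0$, choose $t>0$ with $\int u(n_h-tn_k)=0$. Then
$$0\le B(n_h-tn_k)\le-2tB(n_h,n_k).$$
Thus $B(n_h,n_k)\le0$ for all $h,k$. Now

$$\Lambda u:=\sum_m|m|\,u_m=\lim_{\varepsilon\to0}\frac1\pi\int_\varepsilon^\infty n_h\,\frac{dh}{h^2}\quad\text{in }H^2,$$

so $B(\Lambda u)\le0$. Finally $2w=\Lambda u-i\,\partial_\theta u$, and both $\Lambda u$ and $\partial_\theta u$ are real. ∎

**Lemma 4.** If $v\in H^2$ has mode $m\ge1$, then $e^{-2i\theta}v\in H^2$ and

$$Q(e^{-2i\theta}v)+8\gamma(m-1)^3\int\frac{|v|^2}{r^4}\le Q(v).$$

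*Proof.* Take $y=0$. First let $v=z\psi$, where $\psi$ is a Schwartz function of mode $k=m-1$. Then $e^{-2i\theta}v=\bar z\psi$. The function $\hat\psi$ also has mode $k$. So, with $\rho=(\xi_1^2+\xi_2^2)^{1/2}$,

$$|\widehat{z\psi}|=|\partial_\rho\hat\psi-k\hat\psi/\rho|,\qquad|\widehat{\bar z\psi}|=|\partial_\rho\hat\psi+k\hat\psi/\rho| .$$

The difference of the squares is $-2k\rho^{-1}\partial_\rho|\hat\psi|^2$. Multiply it by $\gamma|\xi|^4+\beta|\xi|^2+\alpha$ and integrate by parts in $\rho$:

$$Q(z\psi)-Q(\bar z\psi)=2k\int(4\gamma|\xi|^2+2\beta)|\hat\psi|^2\ge8\gamma k\|\nabla\psi\|_2^2\ge8\gamma k^3\int\frac{|\psi|^2}{r^2}.$$

This is the claim for such $v$.

These $v$ are dense among $H^2$ functions of mode $m$. Indeed, polynomials times $e^{-|x|^2}$ are dense in $H^2$, and a polynomial of mode $m\ge1$ is divisible by $z$. On this dense subspace, multiplication by $e^{-2i\theta}$ is a contraction for $Q$. The general case follows by continuity and Fatou's lemma. ∎

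Since $|\Phi|=|w|$, the two lemmas show that $\Phi\in H^2$ and

$$B(\Phi)<0\quad\text{unless }u_m=0\text{ for all }m\ge2. \tag{7}$$

**Lemma 5.** The centre $y$ can be chosen so that $\Gamma(y):=\int u\Phi=0$.

*Proof.* We have
$$\partial_\theta u=(x_1\partial_2-x_2\partial_1)u-y_1\partial_2u+y_2\partial_1u,$$
and $w$ is the projection of $-i\partial_\theta u$ onto the positive modes. The projections for different $y$ are conjugate by translations. So $\Gamma$ is continuous, and $\|w\|_2\le C(1+|y|)$.

Since $|1-e^{it}|^2\le2|t|$ and $u_{-m}=\overline{u_m}$,

$$\|d_h\|_2^2\le4|h|\sum_{m\ge1}m\|u_m\|_2^2=4|h|\int uw .$$

Take $h=1/|y|$ and let $|y|\to\infty$. Along subsequences, these rotations converge to translations of length one, and no such translation fixes $u$. Hence $\int uw\ge c|y|$ for large $|y|$.

Also $e^{-2i\theta}-\bar y/y\to0$ pointwise as $|y|\to\infty$. By dominated convergence,

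$$\Big|\Gamma(y)-\frac{\bar y}{y}\int uw\Big|\le\big\|u\,(e^{-2i\theta}-\bar y/y)\big\|_2\,\|w\|_2=o(|y|).$$

So $\Gamma$ has winding number $-2$ on large circles, and therefore has a zero. ∎

**Conclusion.** For this $y$, (5) and (7) give $u=u_{-1}+u_0+u_1$. By (4), $f(u)$ also contains only the modes $0,\pm1$. On almost every circle around the axis $\{z=0\}$ we thus have $u=a+b\cos(\theta-\theta_0)$. Since $f(u)$ is even in $\theta-\theta_0$, also $f(u)=a'+b'\cos(\theta-\theta_0)$. As $f$ is affine on no interval, $b=0$. So $u$ is invariant under rotations about this axis.

The same holds, with some axis, for every coordinate plane $(x_i,x_j)$. These axes have a common point. To see this, note that the function $x\mapsto\int_{|x'-x|<1}u(x')^2\,dx'$ attains its maximum on a nonempty compact set. Every isometry preserving $u$ fixes the centre $x_0$ of the smallest ball containing that set. So all the axes pass through $x_0$.

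Rotations in the coordinate planes generate $SO(N)$. Hence $u$ is radial about $x_0$. ∎

## 6. Proof of Theorem 2 for $N=1$

After rescaling $u$ and $x$, and renaming $\beta\ge0$, equation (4) becomes

$$u''''-\beta u''+u=f(u). \tag{8}$$

Here $u\in H^4\cap C^5$. The origin is a hyperbolic equilibrium of (8), so $u$ and its first five derivatives decay exponentially. With $F(t)=t^2/2-|t|^p/p$, we have the first integral

$$u'u'''=\tfrac12u''^2+\tfrac\beta2u'^2-F(u). \tag{9}$$

At a maximum point of $|u|$, (9) gives $F(u)\ge0$. Hence, everywhere,

$$|u|\le M:=(p/2)^{1/(p-2)}\qquad\text{and}\qquad F(u)\ge0 .$$

Let $\eta=(p-1)^{-1/(p-2)}<1$, so that $f'(\eta)=1$. Testing (8) with $u$ gives $\max|u|>1>\eta$. We will show that $\{|u|\ge\eta\}$ is an interval, and then that $u$ is even about its midpoint.

Call a half-line *unstable* if some real $\varphi\in H^2(\mathbb R)$ vanishing outside it has $B(\varphi)<0$. By (5), **two disjoint half-lines cannot both be unstable.** We freely use translations, reflections and $u\mapsto-u$.

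### Step 1. A test function

Suppose that $t\ge0$, $u(t)=tu'(t)$ and $tu''(t)=0$. Put

$$e=-u'(t)u''(t),\qquad Y=\int_t^\infty|u|^p,\qquad A_j=\int_t^\infty(u^{(j)})^2 .$$

By ODE uniqueness, $Y>0$. The function $\varphi=(u-xu')\mathbf 1_{x>t}$ lies in $H^2(\mathbb R)$, since $\varphi(t)=\varphi'(t)=0$. We claim that

$$A_0+A_2\le Y+e,\qquad B(\varphi)\le\tfrac32e-\tfrac76Y. \tag{10}$$

Multiply (8) by $u$, integrate over $(t,\infty)$, and use (9) at $t$:

$$A_2+\beta A_1+A_0-Y=e-t\big(\tfrac\beta2u'^2+F(u)\big)(t)\le e .$$

This proves the first claim. Integrating (9) gives
$$3A_2+\beta A_1-A_0+\tfrac2pY=2e.$$
Adding the last two relations yields $4A_2\le3e+(1-\frac2p)Y$.

On $(t,\infty)$,
$$\varphi''''-\beta\varphi''+\varphi-f'(u)\varphi=-(p-2)f(u)-4u''''+2\beta u''.$$
Integration by parts gives

$$\int\varphi f(u)=\big(1+\tfrac1p\big)Y+\tfrac tp|u(t)|^p,\qquad\int\varphi u''''=-\tfrac12A_2,\qquad\int\varphi u''=-\tfrac12A_1-\tfrac t2u'(t)^2 .$$

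Therefore

$$B(\varphi)\le2A_2-(p-2)\big(1+\tfrac1p\big)Y\le\tfrac32e-(p-2)\big(1+\tfrac1{2p}\big)Y .$$

Since $p\ge3$, this proves (10).

### Step 2. If $u(0)=0$ and $(0,\infty)$ is not unstable, then $|u|<\eta$ on $(0,\infty)$

By (10) with $t=0$, we have $0<Y\le\frac97e$ and $A_0+A_2\le\frac{16}7e$. Let

$$G(x)=\frac1\pi\int_0^\infty\frac{\cos kx}{1+k^4}\,dk=\frac{\exp(-x/\sqrt2)}{2\sqrt2}\Big(\cos\frac x{\sqrt2}+\sin\frac x{\sqrt2}\Big)\qquad(x\ge0).$$

The sine transform and Cauchy–Schwarz give $u(x)^2\le(G(0)-G(2x))(A_0+A_2)$ for $x>0$. Since $G(0)-\min G=(1+\exp(-\pi))/(2\sqrt2)<\frac38$,

$$u^2\le\tfrac67e\quad\text{on }(0,\infty). \tag{11}$$

We bound $e$ using the other half-line. Let $v(x)=\pm u(-x)$, with the sign chosen so that $v'(0)>0$. Then $v(0)=0$ and $v'(0)v''(0)=e>0$. As $v$ is bounded, $v''$ has a first positive zero $x_1$. On $[0,x_1]$, $v$ increases, and (9) gives

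$$\big((v'v'')^2\big)'\ge v'\big(3v''^3-2F(v)v''\big)\ge-\tfrac49v'F(v)\sqrt{2F(v)}\ge-\tfrac49\,vF(v)\,v' .$$

The middle inequality is obtained by minimizing over $v''\ge0$. Integrating over $[0,x_1]$,

$$e^2\le\frac49\int_0^M\tau F(\tau)\,d\tau=\frac{p-2}{18(p+2)}M^4 .$$

By (11), it remains to check, with $k=p-2\ge1$, that

$$(M/\eta)^4=\big((1+k)(1+k/2)\big)^{4/k}<\tfrac{49}2\big(1+\tfrac4k\big).$$

Both sides decrease in $k$. For the left side, this is because $\log((1+k)(1+k/2))$ is concave and vanishes at $0$. Evaluating at endpoints gives:

| range of $k$ | left side | right side |
|---|---|---|
| $[1,\frac32]$ | $\le81$ | $>89$ |
| $[\frac32,3]$ | $<52$ | $>57$ |
| $[3,\infty)$ | $<22$ | $>24$ |

This completes Step 2.

### Step 3. The set $\{|u|\ge\eta\}$ is an interval

Translate so that its smallest and largest points are $-\ell$ and $\ell$. At any zero of $u$, one of the two adjacent half-lines is not unstable. By Step 2, $u$ therefore has no zero in $[-\ell,\ell]$. We may assume $u>0$ there, so $u(\pm\ell)=\eta$.

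Suppose that $u''=0$ and $uu'>0$ at some point. After a translation, this point is $t=u/u'>0$, and (10) applies with $e=0$. So the half-line to its right is unstable. By reflection, if $u''=0$ and $uu'<0$ at a point, the half-line to its left is unstable.

Now assume that the minimum of $u$ on $[-\ell,\ell]$ is less than $\eta$, and is attained at $x_0$. Then $u'(x_0)=0$, and $u'>0$ at some point of $(x_0,\ell)$. The component of $\{u'>0\}$ containing that point lies to the right of $x_0$. On it $u>0$, so it is bounded, because $u$ decays. By Rolle's theorem it contains a zero of $u''$.

This gives an unstable half-line to the right of $x_0$. In the same way we get one to the left of $x_0$, a contradiction. Thus

$$u\ge\eta\ \text{ on }[-\ell,\ell],\qquad|u|<\eta\ \text{ elsewhere}. \tag{12}$$

### Step 4. Evenness

We use a sign-propagation argument of the type in [4]. The function $d(x)=u(x)-u(-x)$ vanishes at $\pm\ell$ and solves

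$$d''''-\beta d''+c\,d=0,\qquad c(x)=1-\int_0^1f'\big(u(-x)+\tau d(x)\big)\,d\tau .$$

By (12), $c\le0$ on $[-\ell,\ell]$ and $c\ge0$ elsewhere.

Suppose $d\not\equiv0$. Put $T=d'''-\beta d'$, so that $T'=-cd$. For $x\ge\ell$, integration by parts and ODE uniqueness give

$$(dT-d'd'')(x)=\int_x^\infty\big(d''^2+\beta d'^2+c\,d^2\big)>0. \tag{13}$$

At $x=\ell$ this says $d'd''<0$. Replacing $d$ by $-d$ if necessary, we have $d'(\ell)>0>d''(\ell)$.

Since $d$ decays, $d'$ has a first zero $x_1>\ell$, and $d>0$ on $(\ell,x_1]$. By (13), $T(x_1)>0$. As $T'\le0$ on $[\ell,x_1]$, we get $T(\ell)>0$, and so $d'''(\ell)>0$.

The function $g(x)=-d(\ell-x)$ therefore satisfies $g(0)=0$ and $g'(0),g''(0),g'''(0)>0$. On $[0,2\ell]$ it solves
$$g''''=\beta g''+|c(\ell-x)|\,g.$$
The coefficients are nonnegative, so $g,g',g'',g'''$ stay positive on $(0,2\ell]$. But $g(2\ell)=-d(-\ell)=0$, a contradiction.

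Hence $u$ is even. This completes the proof of Theorem 2, and of Theorem 1. ∎
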